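\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{subsubsection}{section}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}

\newcommand{\kk}{\Bbbk}
\newcommand{\COp}{\mathtt{C}}
\newcommand{\EOp}{\mathtt{E}}
\newcommand{\ROp}{\mathtt{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Indec}{Indec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\title[Iterated bar complexes and acyclic cells]{Iterated bar complexes, acyclic cells\\and\\the homology of $E_n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fresse proved that the $n$-fold bar complex extends from commutative algebras to algebras over an $E_n$-operad, and that it computes the operadic homology of these algebras. We give an elementary proof of this theorem, over any commutative ring and for $1\leq n\leq\infty$.

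The module which represents the $n$-fold bar complex is covered by subcomplexes indexed by complete graphs. We show that each of them is acyclic in arity at least two, by pairing off the ways of inserting one element into a level tree. The theorem follows by induction over a finite poset. The homology of $E_n$-operads and Koszul duality are not used.
\end{abstract}

\maketitle

\part*{Introduction}

The bar construction turns a commutative dg-algebra into another commutative dg-algebra. Eilenberg and Mac Lane \cite{EM} used this fact to define the iterated bar complexes $B^n(A)$. Fresse \cite{Fr} discovered that the $n$-fold complex makes sense as soon as $A$ is an algebra over a suitable $E_n$-operad $\EOp_n$, and that it computes the homology theory of this operad:
\begin{equation}\tag{$*$}\label{Main}
H_*(\Sigma^{-n}B^n(A))\cong\Tor^{\EOp_n}_*(I,A)\cong H^{\EOp_n}_*(A),\qquad 1\leq n\leq\infty.
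\end{equation}
These are Theorems 8.22 and 9.5 of \cite{Fr}. The aim of this article is to give a short proof of them, for the same complexes and in the same generality.

\medskip
The functor $\Sigma^{-n}B^n$ is represented by a cofibrant right $\EOp_n$-module $M^n$. The substance of \eqref{Main} is that $M^n$ is acyclic in every arity $r\geq 2$.

Fresse obtains this from two nested spectral sequences. Their analysis requires Cohen's computation of $H_*(\EOp_n)$ \cite{Cohen}, the bar homology of free and trivial commutative algebras, the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems for $\Sigma_*$-modules, and the Koszul property of the commutative and Lie operads. The cases $n=1$ and $n=\infty$ are treated separately. The extension to non-trivial coefficients in \cite{FZ} builds on this result.

Versions of \eqref{Main} for other models of the iterated bar construction are due to Basterra--Mandell \cite{BM}, Francis \cite{Francis} and Galatius--Kupers--Randal-Williams \cite{GKRW}; see also \cite[\S 5.2]{Lurie}. They apply in settings, such as spectra, which we do not consider. They rest on the homotopy theory of little cubes, and a further comparison would be needed to reach the explicit differential of \cite{Fr}.

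\medskip
Our proof starts from a structure which is already present in the construction of $M^n$. The operad $\EOp_n$ is a union of contractible cells $\EOp_\kappa$, indexed by Berger's complete graphs \cite{Berger}. Fresse uses corresponding subcomplexes $M_\kappa\subset M^n$ to show that his differential is defined over $\EOp_n$. We observe that \emph{each $M_\kappa$ is already acyclic} in arity at least two. The argument has three steps.
\begin{enumerate}
\item Since the cells of the operad are contractible, $M_\kappa$ is weakly equivalent to a finite complex $L_\kappa$ spanned by level trees.
\item Let $a$ be the last vertex of the graph $\kappa$. Every tree is obtained from a smaller one by inserting $a$, either at the left end of a vertex or just to the right of a vertex. These two insertions cancel each other in $L_\kappa$.
\item The cells of $M^n$ are attached one at a time, and each attachment has an acyclic quotient.
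\end{enumerate}

\medskip
The construction of the differential in \S\ref{Twisting}, and the fact that it preserves cells, are due to Fresse \cite[\S\S 2--5]{Fr}. We prove them again in the form we need. Comparing two objects through contractible cells indexed by complete graphs is Berger's method \cite{Berger}.

The closest precedent for step (2) is a theorem of Livernet and Richter \cite[\S 4]{LR}. They prove by an inductive argument that the iterated bar complexes of representable functors on level trees are acyclic, and Fresse extends their argument in \cite{FrTrees}. These complexes are the $L_\kappa$ for which $\kappa$ is itself the graph of a tree. For $n=1$, our pairing is the mirror image of the contracting homotopy of \cite[\S 2]{LR}. In general it is an acyclic matching in the sense of Forman \cite{Forman}. The direct pairing for all $n$ and all $\kappa$, and the deduction of \eqref{Main} from the acyclicity of cells, appear to be new.

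\section*{Plan}
The preliminary part fixes conventions and states the general facts which we take from the literature. The next part (\S\S\ref{Trees}--\ref{Twisting}) constructs the iterated bar complex. The last part (\S\S\ref{Acyclic}--\ref{Homology}) carries out the three steps above. An afterword describes the geometry behind step (2). No statement of \cite{Fr} is used in the proofs.

\section*{Main theorems}

\noindent\textbf{Theorem \ref{Twisting:Result}:} The $n$-fold bar complex is defined on $\EOp_n$-algebras, and is represented by a cofibrant module $M^n$.

\smallskip\noindent\textbf{Theorem \ref{Acyclic:Result}:} The cells $M_\kappa$ are acyclic in arity at least two.

\smallskip\noindent\textbf{Theorems \ref{Homology:Module}--\ref{Homology:Result}:} The module $M^n$ is a cofibrant replacement of $I$, and \eqref{Main} holds. For $n=\infty$, this is true for every $\Sigma_*$-cofibrant $E_\infty$-operad.

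\part*{Conventions and background}

\subsubsection{Dg-modules}\label{Background:DG}
We work with $\mathbb Z$-graded dg-modules over a commutative ring $\kk$, with the projective model structure \cite[\S 2.3]{Hovey}. The letter $\delta$ denotes internal differentials, and tensor products of maps follow the Koszul sign rule. A cofibration is a split injection of graded modules. A cofibrant dg-module is projective in each degree. A weak equivalence between cofibrant dg-modules is a chain homotopy equivalence.

\subsubsection{Operads and right modules}
We follow the book \cite{FrBook}. We index operations by non-empty finite sets $S$, so our operads have no operations of arity zero. The commutative operad $\COp$ has $\COp(S)=\kk$ for all $S$. The composition unit $I$ is $\kk$ in arity one and zero in other arities. An operad is \emph{$\Sigma_*$-cofibrant} if its unit is a cofibration of $\Sigma_*$-modules.

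Algebras are taken in a category $\E$, which may be the category of dg-modules, of $\Sigma_*$-modules, or of right modules over an operad whose components are cofibrant. An algebra is \emph{$\E$-cofibrant} if its underlying object is cofibrant in $\E$. A right module $P$ over an operad $\ROp$ defines a functor $\Sym_{\ROp}(P,A)=P\circ_{\ROp}A$ from $\ROp$-algebras to $\E$.

\subsubsection{The homology of algebras over an operad}
Let $\ROp$ be a $\Sigma_*$-cofibrant operad with an augmentation $\ROp\to I$. The functor of indecomposables is $\Indec=\Sym_{\ROp}(I,-)$. For an $\E$-cofibrant $\ROp$-algebra $A$, one sets
\[
H^{\ROp}_*(A)=H_*(\Indec Q),\qquad \Tor^{\ROp}_*(N,A)=H_*(\Sym_{\ROp}(P,A)),
\]
where $Q\to A$ is a cofibrant replacement of algebras and $P\to N$ is a cofibrant replacement of right modules. We use the following general properties.

\begin{fact}[{\cite[\S 12.3, \S 14.1, Theorems 15.1.A and 15.2.A]{FrBook}}]\label{Background:Invariance}
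Let $\ROp$ be a $\Sigma_*$-cofibrant operad.
\begin{enumerate}
\item Cofibrant $\ROp$-algebras are $\E$-cofibrant. Cofibrant right $\ROp$-modules are cofibrant as $\Sigma_*$-modules.
\item The bifunctor $\Sym_{\ROp}(P,A)$, restricted to cofibrant right modules $P$ and to $\E$-cofibrant algebras $A$, preserves weak equivalences in each variable.
\item If $Q$ is a cofibrant $\ROp$-algebra, then $\Sym_{\ROp}(-,Q)$ preserves weak equivalences between right modules which are cofibrant as $\Sigma_*$-modules.
\end{enumerate}
\end{fact}

\part*{The construction of iterated bar complexes}

In this part, we describe the iterated bar complex of the commutative operad by trees (\S\ref{Trees}). We then lift its differential to an $E_\infty$-operad, cell by cell (\S\ref{Twisting}).

\section{Level trees and complete graphs}\label{Trees}

The purpose of this section is to define the finite complexes $L_\kappa$. The description of iterated bar complexes by trees is standard \cite{FZ,LR}.

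\subsubsection{Level trees}
A \emph{$0$-tree} on $S$ is a single vertex, of height $0$, with label $S$. For $n\geq1$, an \emph{$n$-tree} on $S$ is a sequence $t=[t_1|\cdots|t_p]$, $p\geq 1$, of $(n-1)$-trees on the blocks of an ordered partition of $S$. Its root has height $n$ and label $S$. The children of the root are the roots of $t_1,\dots,t_p$, from left to right.

Thus each vertex $v$ has a non-empty label $S_v\subset S$. The vertices of height $0$ are the \emph{leaves}. We write $S_1,\dots,S_p$ for their labels, read from left to right. A tree is \emph{simple} if these labels are singletons. The symmetric group of $S$ acts freely on simple trees.

Let $\T_n(S)$ be the finite set of $n$-trees on $S$. We identify $t$ with $[t]$, so that $\T_n(S)\subset\T_{n+1}(S)$, and we write $\T_\infty(S)$ for the union. The \emph{degree} $\deg t\geq0$ of an $n$-tree is its number of edges minus $n$. It is compatible with this identification.

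For $1\leq n\leq\infty$, let $T_n$ be the graded $\Sigma_*$-module spanned by the simple trees of $\T_n$. For finite $n$, this is $\Sigma^{-n}(T^c\Sigma)^n(I)$, where $T^c$ is the reduced tensor coalgebra. The free right module on $T_n$ over an operad $\ROp$ is
\[
(T_n\circ\ROp)(S)=\bigoplus_{t\in\T_n(S)} t\otimes\ROp(S_1)\otimes\cdots\otimes\ROp(S_p).
\]
Here $t\otimes q_1\otimes\dots\otimes q_p$ is the composite $u(q_1,\dots,q_p)$, where $u$ is the simple tree which has the shape of $t$ and leaves numbered $1,\dots,p$ from left to right. We call $\deg t$ the \emph{tree degree} of this element.

\subsubsection{The bar differential}\label{Trees:Faces}
The operad $\COp$ is a commutative algebra in right $\COp$-modules, so it has an iterated bar complex. We have $\Sigma^{-n}B^n(\COp)=(T_n\circ\COp,\gamma)$, with basis $\T_n(S)$ on the set $S$, and
\[
\gamma[t_1|\cdots|t_p]=\sum_i\pm[t_1|\cdots|\gamma t_i|\cdots|t_p]+\sum_i\pm[t_1|\cdots|t_i\cdot t_{i+1}|\cdots|t_p].
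\]
The product of two $0$-trees is their union, and the product of two higher trees is the shuffle product.

Hence $\gamma t$ is a sum, with signs, of the \emph{faces} of $t$. To form a face, choose two adjacent siblings and merge them. If they are leaves, take the union of their labels. Otherwise, choose a shuffle of their two lists of children. We will not need the values of the signs.

The inclusions $T_n\circ\COp\subset T_{n+1}\circ\COp$ are the suspension morphisms. They commute with $\gamma$. For a commutative algebra $A$, the complex $\Sym_{\COp}((T_n\circ\COp,\gamma),A)$ is the classical complex $\Sigma^{-n}B^n(A)$.

\subsubsection{Complete graphs}
A \emph{complete graph} $\kappa=(\mu,\sigma)$ on $S$ consists of a linear order $<_\sigma$ on $S$ and a weight $\mu_{ef}\in\{0,1,2,\dots\}$ for each two-element subset $\{e,f\}$. One writes $(\mu,\sigma)\leq(\mu',\sigma')$ if, for every $\{e,f\}$, either $\mu_{ef}<\mu'_{ef}$, or $\mu_{ef}=\mu'_{ef}$ and the two orders agree on $\{e,f\}$.

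This defines a poset $\K(S)$, in which any two elements have an upper bound. The graphs whose weights are all less than $n$ form a finite, downward closed subset $\K_n(S)$. We set $\K_\infty=\K$. The restriction of $\kappa$ to a subset $U$ is denoted by $\kappa|_U$.

These posets form an operad \cite{Berger}. For $\kappa\in\K(\{1,\dots,p\})$ and $\lambda_i\in\K(S_i)$, the composite $\kappa(\lambda_1,\dots,\lambda_p)$ restricts to $\lambda_i$ on $S_i$. An edge between $S_i$ and $S_j$ receives the weight and the order of the edge $\{i,j\}$ of $\kappa$. Each $\K_n$ is a suboperad.

\subsubsection{Trees bounded by a graph}
Suppose that $e,f\in S$ lie in different leaves of a tree $t$. There is a unique pair of distinct siblings whose labels contain $e$ and $f$ respectively. Let $h_t(e,f)$ be the height of these siblings. Write $e<_tf$ if the one containing $e$ is on the left.

For $\kappa=(\mu,\sigma)\in\K(S)$, we write $t\leq\kappa$ if the following holds whenever $e<_tf$:
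\begin{equation}\label{Bound}
h_t(e,f)\leq\mu_{ef}\ \text{ if } e<_\sigma f,\qquad h_t(e,f)<\mu_{ef}\ \text{ if } f<_\sigma e.
\end{equation}
There is no condition on two elements of the same leaf. If $\kappa\in\K_n(S)$ and $t\leq\kappa$, then all $h_t(e,f)$ are less than $n$, so $t\in\T_n(S)$.

Given graphs $\lambda_i\in\K(S_i)$ on the leaves of $t$, define $t(\lambda_1,\dots,\lambda_p)\in\K(S)$ as follows. It restricts to $\lambda_i$ on $S_i$. Between different leaves, it has the order $<_t$ and the weights $h_t$. Comparing edge by edge, we get
\begin{equation}\label{Adjunction}
t(\lambda_1,\dots,\lambda_p)\leq\kappa\iff t\leq\kappa\ \text{ and }\ \lambda_i\leq\kappa|_{S_i}\text{ for all }i.
\end{equation}
For a simple tree $u$, there is no choice for the $\lambda_i$, and we denote the resulting graph by $\kappa_u$. If $u$ is the shape of $t$, then $t(\lambda_1,\dots,\lambda_p)=\kappa_u(\lambda_1,\dots,\lambda_p)$.

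\begin{lemm}\label{Trees:Subcomplex}
The trees $t\leq\kappa$ span a subcomplex $L_\kappa$ of $((T_\infty\circ\COp)(S),\gamma)$.
\end{lemm}

\begin{proof}
Let $t\leq\kappa$, and form a face by merging siblings $v,w$ of height $h$. If $e\in S_v$ and $f\in S_w$, then $h\leq\mu_{ef}$. In the face, $e$ and $f$ either share a leaf or are separated at height $h-1<\mu_{ef}$. For all other pairs, the order and the height of separation are unchanged.
\end{proof}

\section{Cellular twisting homomorphisms}\label{Twisting}

We now define the module $M^n$. We first recall the hypotheses which \cite{Fr} places on the operad.

\subsubsection{Cell structures}\label{Twisting:Setting}
Let $\EOp$ be an operad with a morphism $\epsilon:\EOp\to\COp$. A \emph{$\K$-structure} on $\EOp$ is a family of subcomplexes $\EOp_\kappa\subset\EOp(S)$, $\kappa\in\K(S)$, with union $\EOp(S)$. The family must be increasing in $\kappa$ and natural with respect to bijections, and composition must send $\EOp_\kappa\otimes\EOp_{\lambda_1}\otimes\dots\otimes\EOp_{\lambda_p}$ into $\EOp_{\kappa(\lambda_1,\dots,\lambda_p)}$. We define a suboperad $\EOp_n$ by
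\[
\EOp_n(S)=\sum_{\kappa\in\K_n(S)}\EOp_\kappa .
\]
In particular $\EOp_\infty=\EOp$. Consider the conditions:
\begin{enumerate}
\item[(K1)] each diagram $\kappa\mapsto\EOp_\kappa$ on $\K(S)$ is projectively cofibrant;
\item[(K2)] each map $\epsilon:\EOp_\kappa\to\COp(S)=\kk$ is a weak equivalence.
\end{enumerate}
From now on, we are in one of two situations.

\smallskip\noindent\emph{The cellular case.} The operad $\EOp$ has a $\K$-structure satisfying (K1) and (K2), and $1\leq n\leq\infty$. These are the $\K$-cellular $E_\infty$-operads of \cite[\S 3]{Fr}. The main example is the Barratt--Eccles operad \cite{Berger,BF}.

\smallskip\noindent\emph{The constant case.} The operad $\EOp$ is any $\Sigma_*$-cofibrant operad such that $\epsilon$ is a weak equivalence. We take $\EOp_\kappa=\EOp(S)$ for all $\kappa$, and $n=\infty$. Condition (K2) holds.

\begin{lemm}\label{Twisting:Splitting}
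In the cellular case, there are graded submodules $\bar\EOp_\lambda\subset\EOp_\lambda$ such that
\[
\colim_{\lambda\in D}\EOp_\lambda=\bigoplus_{\lambda\in D}\bar\EOp_\lambda
\]
as graded modules, for every downward closed subset $D\subset\K(S)$. In particular, $\EOp_\kappa=\bigoplus_{\lambda\leq\kappa}\bar\EOp_\lambda$ and $\EOp_n(S)=\colim_{\lambda\in\K_n(S)}\EOp_\lambda$. Each $\EOp_\kappa$ is cofibrant, and the operad $\EOp_n$ is $\Sigma_*$-cofibrant.
\end{lemm}

\begin{proof}
The sum of the weights is a strictly increasing function on $\K(S)$, so this poset is a direct category. By \cite[Theorem 5.1.3]{Hovey}, condition (K1) means that all the maps $j_\kappa:\colim_{\lambda<\kappa}\EOp_\lambda\to\EOp_\kappa$ are cofibrations. Choose a graded complement $\bar\EOp_\kappa$ to the image of $j_\kappa$.

List the elements of $D$ by increasing total weight. The colimit over $D$ is built from $0$ by successive pushouts of the maps $j_\kappa$. So it is cofibrant and has the stated decomposition. The case $D=\K(S)$ shows that all these colimits embed in $\EOp(S)$.

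The group $\Sigma_r$ acts freely on $\K_n(\{1,\dots,r\})$ and preserves total weights. We can therefore build $\EOp_n(r)$ one orbit at a time, by pushouts of the maps $\kk[\Sigma_r]\otimes j_\kappa$. Finally, the unit $\kk\to\EOp(1)$ is split by $\epsilon$. Its cokernel is a retract of $\EOp(1)$, hence cofibrant, so the unit is a cofibration.
\end{proof}

In both cases, then, $\EOp_n$ is $\Sigma_*$-cofibrant, each $\EOp_\kappa$ is cofibrant, and $\epsilon:\EOp_\kappa\to\kk$ is a chain homotopy equivalence.

\subsubsection{The cells of the free module}
For $\kappa\in\K(S)$, set
\[
M_\kappa=\bigoplus_{t\leq\kappa}t\otimes\EOp_{\kappa|_{S_1}}\otimes\cdots\otimes\EOp_{\kappa|_{S_p}}\ \subset\ (T_\infty\circ\EOp)(S).
\]
These submodules increase with $\kappa$, and the map $\epsilon:T_\infty\circ\EOp\to T_\infty\circ\COp$ sends $M_\kappa$ to $L_\kappa$. We have
\begin{equation}\label{Cover}
(T_n\circ\EOp_n)(S)=\sum_{\kappa\in\K_n(S)}M_\kappa .
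\end{equation}
Indeed, if $\kappa\in\K_n(S)$, then $M_\kappa$ involves only $n$-trees and cells of $\EOp_n$. Conversely, $t\otimes\EOp_{\lambda_1}\otimes\dots\otimes\EOp_{\lambda_p}$ lies in $M_{t(\lambda_1,\dots,\lambda_p)}$.

\begin{lemm}\label{Twisting:Generators}
Let $\phi$ be a homogeneous endomorphism of the graded right $\EOp$-module $T_\infty\circ\EOp$. If $\phi(u)\in M_{\kappa_u}$ for every simple tree $u$, then $\phi$ preserves every $M_\kappa$.
\end{lemm}

\begin{proof}
The right action sends $M_\theta\otimes\EOp_{\lambda_1}\otimes\dots\otimes\EOp_{\lambda_p}$ into $M_{\theta(\lambda_1,\dots,\lambda_p)}$. For edges between different leaves, this holds because they are copies of edges of $\theta$. Within a leaf, it is the composition axiom for the cells of $\EOp$.

Now $M_\kappa$ is spanned by composites $u(q_1,\dots,q_p)$ with $q_i\in\EOp_{\kappa|_{S_i}}$, where $u$ is the shape of a tree $t\leq\kappa$. The image $\phi(u)(q_1,\dots,q_p)$ lies in the cell indexed by $\kappa_u(\kappa|_{S_1},\dots,\kappa|_{S_p})$. This graph is at most $\kappa$, by \eqref{Adjunction}.
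\end{proof}

\subsubsection{Cellular twisting homomorphisms}
An endomorphism $\partial$ of degree $-1$ of the graded right $\EOp$-module $T_\infty\circ\EOp$ is a \emph{cellular twisting homomorphism} if:
\begin{enumerate}
\item[(T1)] $(\delta+\partial)^2=0$;
\item[(T2)] $\epsilon\partial=\gamma\epsilon$;
\item[(T3)] $\partial$ strictly lowers the tree degree and preserves every $M_\kappa$.
\end{enumerate}

\begin{prop}\label{Twisting:Existence}
Cellular twisting homomorphisms exist.
\end{prop}

\begin{proof}
For each $\kappa$, choose a chain map $\iota:\kk\to\EOp_\kappa$ and a homotopy $\nu$ on $\EOp_\kappa$ such that
\[
\epsilon\iota=\id,\qquad\delta\nu+\nu\delta=\id-\iota\epsilon,\qquad\epsilon\nu=0.
\]
The last equation is arranged by replacing $\nu$ with $(\id-\iota\epsilon)\nu$. A complete graph has no non-trivial automorphism, so we can make these choices naturally with respect to bijections.

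Define $\tilde\iota:L_\kappa\to M_\kappa$ and $\tilde\nu:M_\kappa\to M_\kappa$, on the summand of a tree with $p$ leaves, by
\[
\tilde\iota=\id\otimes\iota^{\otimes p},\qquad
\tilde\nu=\id\otimes\sum_{i=1}^p(\iota\epsilon)^{\otimes(i-1)}\otimes\nu\otimes\id^{\otimes(p-i)}.
\]
These maps satisfy the same three equations. We define module endomorphisms $\partial_m$, $m\geq1$, by induction. Put $Z_m=\sum_{i+j=m}\partial_i\partial_j$, so that $Z_1=0$. For a simple tree $u$, use the maps $\tilde\iota,\tilde\nu$ of the graph $\kappa_u$ to set
\begin{equation}\label{Recursion}
\partial_1u=\tilde\iota\gamma u,\qquad\partial_mu=-\tilde\nu Z_mu\quad(m\geq2).
\end{equation}
By Lemma \ref{Trees:Subcomplex}, we have $\gamma u\in L_{\kappa_u}$. By Lemma \ref{Twisting:Generators} and induction, $Z_mu$ lies in $M_{\kappa_u}$ and $\partial_m$ preserves all cells. The map $\partial_m$ lowers the tree degree by $m$. We have $\epsilon\partial_1=\gamma\epsilon$, and $\epsilon\partial_m=0$ for $m\geq2$. So the locally finite sum $\partial=\sum_m\partial_m$ satisfies (T2) and (T3).

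Condition (T1) follows from the identities $\delta\partial_m+\partial_m\delta=-Z_m$, which we prove by induction. Both sides are $\EOp$-linear, so it is enough to evaluate them on a simple tree $u$, for which $\delta u=0$. The case $m=1$ holds because $\delta\tilde\iota=0$. For $m\geq2$, the induction hypothesis gives
\[
\delta Z_m-Z_m\delta=\sum_{i+j=m}(\partial_iZ_j-Z_i\partial_j)=0.
\]
Hence $z=Z_mu$ satisfies $\delta z=0$. We also have $\epsilon z=0$, because $\gamma^2=0$ and $\epsilon\partial_i=0$ for $i\geq2$. Therefore $\delta\partial_mu=-\delta\tilde\nu z=-z$.
\end{proof}

\subsubsection{Remark: the differential of \cite{Fr}}
Fresse starts from maps $\iota$ and $\nu$ which are defined on all of $\EOp(S)$ and depend on a linear order $\sigma$ of $S$. For finite $n$, he assumes that $\iota(\kk)\subset\EOp_{(0,\sigma)}$ and that $\nu$ preserves each $\EOp_{(\mu,\sigma)}$ \cite[\S 5.1]{Fr}. The restrictions of these maps to the cells are then one possible choice in the proof above. In the constant case, no assumption is needed for this.

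With this choice, \eqref{Recursion} is the recursion of \cite[\S 2.4]{Fr}, up to sign conventions. So the differential of \cite{Fr} is a cellular twisting homomorphism. In what follows, $\partial$ is an arbitrary one.

\medskip
We can now define the iterated bar complex.

\begin{thm}\label{Twisting:Result}
The map $\partial$ preserves $T_n\circ\EOp_n$, and
\[
M^n=(T_n\circ\EOp_n,\delta+\partial)
\]
is a cofibrant right $\EOp_n$-module such that $M^n\circ_{\EOp_n}\COp=(T_n\circ\COp,\gamma)$. Hence the functor
\[
\Sigma^{-n}B^n(A):=\Sym_{\EOp_n}(M^n,A)
\]
extends the desuspended $n$-fold bar complex from commutative algebras to $\EOp_n$-algebras.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{Cover} and (T3), and the last identity follows from (T2). To prove cofibrancy, filter $M^n$ by tree degree. Stage $d$ is obtained from stage $d-1$ by freely adjoining one generator $u$ for each orbit of simple trees of degree $d$. Its boundary is the cycle $\partial u$ of stage $d-1$. This is a pushout of a sum of generating cofibrations.
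\end{proof}

For finite $n$, the graded object underlying $B^n(A)$ is $(T^c\Sigma)^n(A)$. In both cases of \S\ref{Twisting:Setting}, the map $\partial$ also preserves each $T_m\circ\EOp$, $m<\infty$, because $\kappa_u\in\K_m$ for a simple $m$-tree $u$. These submodules represent the functors $\Sigma^{-m}B^m$ on $\EOp$-algebras, and their union is $M^\infty$. So $\Sigma^{-\infty}B^\infty(A)$ is the colimit of the complexes $\Sigma^{-m}B^m(A)$ along the suspension morphisms, as in \cite[\S 9]{Fr}.

\part*{Iterated bar complexes and homology theories}

In this part, we prove that the cells of $M^n$ are acyclic (\S\ref{Acyclic}), and we deduce the main theorem (\S\ref{Homology}).

\section{The acyclicity of cells}\label{Acyclic}

Throughout this section, $S$ has at least two elements and $\kappa=(\mu,\sigma)\in\K(S)$ is fixed. We choose an integer $N$ larger than all the weights of $\kappa$, and we regard all trees as $N$-trees. Let $a$ be the \emph{largest} element of $S$ for the order $\sigma$.

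\subsubsection{Inserting an element into a tree}
Given a tree $t$ on $S$, erase $a$ from all labels and delete the vertices whose label becomes empty. This gives a tree $t\setminus a$ on $S\setminus\{a\}$.

Conversely, let $s$ be a tree on $S\setminus\{a\}$, and let $v$ be a vertex of $s$ of height $h$. Call the unique $h$-tree on $\{a\}$ the \emph{stalk} of height $h$. We define two trees on $S$.
\begin{itemize}
\item The tree $\ell(s,v)$ is obtained by grafting a stalk of height $h-1$ as a new first child of $v$. If $v$ is a leaf, we add $a$ to its label instead.
\item If $v$ is not the root, the tree $r(s,v)$ is obtained by grafting a stalk of height $h$ as a new sibling immediately to the right of $v$.
\end{itemize}
\emph{Every tree $t$ on $S$ arises in exactly one of these ways}, with $s=t\setminus a$. Indeed, if $a$ shares a leaf $v$ with other elements, then $t=\ell(s,v)$. Otherwise, consider the highest vertex with label $\{a\}$. It is not the root, and it has a sibling. If it is the first child of its parent $v$, then $t=\ell(s,v)$. If not, then $t=r(s,v)$, where $v$ is the sibling immediately to its left.

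List the vertices of each $s$ in depth-first order: a vertex comes before its descendants, and subtrees are visited from left to right. Define a strict partial order on the pairs $(s,v)$ by declaring $(s',v')\prec(s,v)$ when
\[
\deg s'<\deg s,\qquad\text{or}\qquad s'=s\text{ and $v'$ comes after $v$}.
\]

\begin{lemm}\label{Acyclic:Triangular}
Modulo the trees $\ell(s',v')$ and $r(s',v')$ with $(s',v')\prec(s,v)$, we have
\[
\gamma\,\ell(s,v)\equiv0,\qquad\gamma\,r(s,v)\equiv\pm\ell(s,v).
\]
\end{lemm}

\begin{proof}
Let $t$ be one of these two trees, and let $t'$ be a face of $t$. If neither of the merged siblings has label $\{a\}$, then $t'\setminus a$ is a face of $s$. It has smaller degree than $s$, so we can discard $t'$.

Otherwise, the top of the stalk is merged with an adjacent sibling $w$, which is a vertex of $s$. If $w$ is a leaf, the result is $\ell(s,w)$. If not, the rest of the stalk is shuffled among the children of $w$. This gives $\ell(s,w)$ and the trees $r(s,c)$, for $c$ a child of $w$, each exactly once.

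For $t=\ell(s,v)$, the vertex $w$ must be the first child of $v$. For $t=r(s,v)$, it is either $v$ or the next sibling of $v$. The children of $v$, the next sibling of $v$, and all their children come after $v$. So the only term which remains is $\pm\ell(s,v)$ in $\gamma\,r(s,v)$.
\end{proof}

\begin{lemm}\label{Acyclic:Matching}
If $v$ is not the root of $s$, then $\ell(s,v)\leq\kappa$ if and only if $r(s,v)\leq\kappa$. If $v$ is the root, then $\ell(s,v)\not\leq\kappa$.
\end{lemm}

\begin{proof}
Let $h$ be the height of $v$, and suppose that $v$ is not the root. The two trees give the same order and the same height of separation to every pair, except the pairs $\{e,a\}$ with $e\in S_v$. For such a pair, we have $e<_\sigma a$, by the choice of $a$.

In $r(s,v)$, the element $a$ is to the right of $e$, and they are separated at height $h$. Condition \eqref{Bound} reads $h\leq\mu_{ea}$.

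In $\ell(s,v)$, for $h>0$, the element $a$ is to the left of $e$, and they are separated at height $h-1$. Condition \eqref{Bound} reads $h-1<\mu_{ea}$, which is the same condition. For $h=0$, there is no condition, and $h\leq\mu_{ea}$ holds automatically.

If $v$ is the root, then $\ell(s,v)\leq\kappa$ would likewise require $N\leq\mu_{ea}$ for all $e\neq a$. This contradicts the choice of $N$.
\end{proof}

\begin{prop}\label{Acyclic:Trees}
The complex $L_\kappa$ is acyclic.
\end{prop}

\begin{proof}
Extend $\prec$ to a linear order on the finite set of pairs $(s,v)$. Filter $L_\kappa$ by adding, for each pair in turn, those of the trees $\ell(s,v)$ and $r(s,v)$ which belong to $L_\kappa$. By Lemmas \ref{Trees:Subcomplex} and \ref{Acyclic:Triangular}, this is a filtration by subcomplexes. By Lemmas \ref{Acyclic:Triangular} and \ref{Acyclic:Matching}, each subquotient is either zero or the acyclic complex
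\[
\kk\,r(s,v)\xrightarrow{\ \pm1\ }\kk\,\ell(s,v).\qedhere
\]
\end{proof}

For example, let $S=\{1<_\sigma2\}$, $\mu_{12}=1$ and $N=2$. There are five $2$-trees on $S$. The tree $[[2]|[1]]$ is the insertion at the root, and it is excluded from $L_\kappa$. The other four are paired as $[[1]|[2]]\mapsto[[2|1]]$ and $[[1|2]]\mapsto[[12]]$.

\begin{thm}\label{Acyclic:Result}
If $S$ has at least two elements, then $(M_\kappa,\delta+\partial)$ is acyclic for every $\kappa\in\K(S)$.
\end{thm}

\begin{proof}
By (T2), the map $\epsilon:(M_\kappa,\delta+\partial)\to(L_\kappa,\gamma)$ is a chain map. Filter both sides by tree degree. These filtrations are finite, and $\partial$ and $\gamma$ vanish on the subquotients. There, $\epsilon$ is a direct sum of shifts of the maps
\[
\epsilon^{\otimes p}:\EOp_{\kappa|_{S_1}}\otimes\cdots\otimes\EOp_{\kappa|_{S_p}}\to\kk,
\]
which are tensor products of chain homotopy equivalences. So $\epsilon$ is a weak equivalence, and Proposition \ref{Acyclic:Trees} applies.
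\end{proof}

\section{The homology of algebras over $E_n$-operads}\label{Homology}

It remains to assemble the cells.

\subsubsection{The augmentation}
The operad $\EOp_n$ is augmented by $\EOp_n\to\COp\to I$. There is only one tree on a one-element set, so $M^n(1)=\EOp(1)$. We define a morphism of right $\EOp_n$-modules $M^n\to I$ by taking $\epsilon$ in arity one and zero in the other arities.

\begin{thm}\label{Homology:Module}
In both cases of \S\ref{Twisting:Setting}, the augmentation $M^n\to I$ is a weak equivalence. Thus $M^n$ is a cofibrant replacement of $I$ in right $\EOp_n$-modules.
\end{thm}

\begin{proof}
In arity one, this is (K2). Let $S$ have at least two elements. We must show that $M^n(S)$ is acyclic.

If $n=\infty$, then \eqref{Cover} presents $M^n(S)$ as the directed union of the complexes $M_\kappa$. The result follows from Theorem \ref{Acyclic:Result}.

Let $n$ be finite, so that we are in the cellular case. With the notation of Lemma \ref{Twisting:Splitting}, define graded submodules
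\[
\bar M_\lambda=\bigoplus_{t(\lambda_1,\dots,\lambda_p)=\lambda}t\otimes\bar\EOp_{\lambda_1}\otimes\cdots\otimes\bar\EOp_{\lambda_p},\qquad\lambda\in\K(S).
\]
The sum runs over all trees $t$ and all graphs $\lambda_i$ on their leaves which produce $\lambda$. By that lemma, $(T_\infty\circ\EOp)(S)$ is the direct sum of the $\bar M_\lambda$. By \eqref{Adjunction}, we have $M_\kappa=\bigoplus_{\lambda\leq\kappa}\bar M_\lambda$. Hence, for each downward closed subset $D\subset\K_n(S)$, we have a subcomplex
\[
M_D=\sum_{\kappa\in D}M_\kappa=\bigoplus_{\lambda\in D}\bar M_\lambda.
\]

We show that $M_D$ is acyclic, by induction on the cardinality of $D$. This is clear if $D$ is empty. Otherwise, let $\kappa$ be a maximal element of $D$. The sets $D'=D\setminus\{\kappa\}$ and $D''=\{\lambda:\lambda<\kappa\}$ are downward closed and smaller than $D$. So $M_{D'}$ and $M_{D''}$ are acyclic. The inclusion $M_\kappa\subset M_D$ induces an isomorphism of complexes
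\[
M_\kappa/M_{D''}\cong M_D/M_{D'},
\]
since both sides are $\bar M_\kappa$ as graded modules. The left-hand side is acyclic by Theorem \ref{Acyclic:Result}. Hence $M_D$ is acyclic.

For $D=\K_n(S)$, we have $M_D=M^n(S)$ by \eqref{Cover}.
\end{proof}

\begin{thm}\label{Homology:Result}
Let $\EOp$ be a $\K$-cellular $E_\infty$-operad and $1\leq n\leq\infty$, or let $\EOp$ be any $\Sigma_*$-cofibrant $E_\infty$-operad and $n=\infty$. For every $\E$-cofibrant $\EOp_n$-algebra $A$, there are natural isomorphisms
\[
H_*(\Sigma^{-n}B^n(A))\cong\Tor^{\EOp_n}_*(I,A)\cong H^{\EOp_n}_*(A).
\]
\end{thm}

\begin{proof}
The first isomorphism follows from Theorem \ref{Homology:Module} and the definition of $\Tor$. Let $Q\to A$ be a cofibrant replacement of algebras, and consider the maps
\[
\Sigma^{-n}B^n(A)=\Sym_{\EOp_n}(M^n,A)\longleftarrow\Sym_{\EOp_n}(M^n,Q)\longrightarrow\Sym_{\EOp_n}(I,Q)=\Indec Q.
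\]
The left one is a weak equivalence by Fact \ref{Background:Invariance}(1)--(2). Both $M^n$ and $I$ are cofibrant as $\Sigma_*$-modules. So the right one is a weak equivalence by Theorem \ref{Homology:Module} and Fact \ref{Background:Invariance}(3).
\end{proof}

\subsubsection{Remark: commutative algebras}
The complex $(T_\infty\circ\COp)(S)$ is the directed union of the $L_\kappa$. By Proposition \ref{Acyclic:Trees}, the cofibrant right $\COp$-module $(T_\infty\circ\COp,\gamma)$ is therefore also a replacement of $I$. For an $\E$-cofibrant commutative algebra $A$, we get
\[
\Tor^{\COp}_*(I,A)\cong H_*(\Sigma^{-\infty}B^\infty(A))\cong H^{\EOp}_*(A).
\]
The right-hand side is the $\Gamma$-homology of $A$ with trivial coefficients, as discussed in \cite[\S 9]{Fr}.

\subsubsection{Remark: other models for $E_\infty$-algebras}
The filtration used for Theorem \ref{Acyclic:Result} also shows that $T_m\circ\EOp\to T_m\circ\COp$ is a weak equivalence. So, for an $\E$-cofibrant $\EOp$-algebra $A$, the complex $\Sigma^{-m}B^m(A)$ computes $\Tor^{\EOp}_*(T_m\circ\COp,A)$, compatibly with suspensions. Any other sequence of cofibrant right $\EOp$-modules with compatible weak equivalences to the modules $T_m\circ\COp$ gives the same homology, for finite $m$ and in the colimit. The composite bar constructions of \cite{FrBar} are of this kind \cite[\S 1]{Fr}.

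\part*{Afterword: the geometry of the cells}

The following picture is not needed for the proofs, but it explains the choice of the pairing.

A point $x\in(\mathbb R^n)^S$ determines an $n$-tree. Its vertices of height $h$ are the classes of elements whose first $n-h$ coordinates agree, in lexicographic order. This is the Fox--Neuwirth stratification \cite{FoxN,GJ}, with collisions allowed. For $\kappa=(\mu,\sigma)\in\K_n(S)$, the union of the strata $t\leq\kappa$ is the closed convex cone defined by
\[
x_f-x_e\in\{0\}^{n-1-\mu_{ef}}\times[0,\infty)\times\mathbb R^{\mu_{ef}}\qquad\text{for all }e<_\sigma f.
\]
Forget the last point $a$, in the manner of Fadell and Neuwirth \cite{FadN}. All the constraints on $x_a$ point in the same direction, so each fibre is either empty or a closed half-space of an affine subspace. A half-space has zero Borel--Moore homology. The pairing of $r(s,v)$ with $\ell(s,v)$ is the combinatorial form of this vanishing.

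\end{document}
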